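\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true]{hyperref}
\usepackage[all]{xy}

\newcommand{\B}{\mathrm{B}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bh}{\mathbf{h}}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\oP}{\overline{P}}

\renewcommand{\b}{\mathfrak{b}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
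\newcommand{\q}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\renewcommand{\u}{\mathfrak{u}}
\newcommand{\z}{\mathfrak{z}}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\ddr}{\mathrm{d}_{\mathrm{dR}}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\red}{/\!\!/}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}{Example}[section]

\begin{document}
\title[Implosion and reduction along arbitrary orbits]{Symplectic implosion and reduction along arbitrary coadjoint orbits}
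\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the symplectic implosion of a Hamiltonian $G$-space $X$, defined by the Grothendieck--Springer correspondence, determines the reduction of $X$ along every coadjoint orbit as a derived symplectic stack. This was known for regular semisimple orbits. In general the reduction is a moduli stack of maps to the implosion from a projective variety built from the weighted Dynkin diagram of the orbit. We also recover the stack $[X/G]\times_{\h/W}\h$ from the implosion by contracting rational curves. Nothing is assumed about the action or the moment map, and $X$ need not be affine. We give quasi-Hamiltonian and elliptic versions.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to show that all Hamiltonian reductions of an algebraic symplectic variety can be read off from its implosion.

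\subsection*{Symplectic implosion}

Guillemin, Jeffrey and Sjamaar \cite{GJS} attach to a Hamiltonian space for a compact group a Hamiltonian space for the maximal torus, its implosion. The main property of the construction is that the reduction of the original space along \emph{any} coadjoint orbit is a torus reduction of the implosion.

Let $G$ be a connected reductive group with maximal torus $H$, Borel subgroup $B$ and Weyl group $W$. A holomorphic implosion was introduced by Dancer, Kirwan and Swann \cite{DKS}. Safronov \cite{Saf} gave it the following form in the language of shifted symplectic structures \cite{PTVV}. A Hamiltonian $G$-space $X$ gives a Lagrangian $[X/G]\rightarrow[\g/G]$. The Grothendieck--Springer correspondence
\[
\xymatrix{
& [\b/B] \ar[dl] \ar[dr] & \\
[\g/G] && [\h/H]
}
\]
is Lagrangian, so composing with it produces a Hamiltonian $H$-space $X_{impl}$.

By \cite[Theorem 3.8]{Saf} the reduction of $X_{impl}$ at a regular element $\lambda\in\h$ is the reduction of $X$ along the orbit of $\lambda$. At $\lambda=0$ one gets instead the reduction of $X$ with respect to $\T^*(G/B)$, which mixes all nilpotent orbits. In particular, that theorem does not recover the ordinary reduction $X\red G$.

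The Lagrangian property has since been extended by Kinjo, Park and Safronov \cite{KPS} to attractor correspondences of general shifted symplectic stacks. The affine version of the universal implosion has been studied for all $G$ by Ginzburg--Riche \cite{GR} and Ginzburg--Kazhdan \cite{GK}; see the survey \cite{DKM}. Its reduction at zero is the whole nilpotent cone, so the same difficulty appears there.

\subsection*{Reduction along an arbitrary orbit}

The missing information is carried by rational curves. Given a stack $Z$ over $[\h/H]$, we single out by three cohomological conditions a class of maps $\bP^1\rightarrow Z$ which we call \emph{root lines} (Definition \ref{defn:rootline}).

Let $O$ be the orbit of an element with Jordan decomposition $\lambda+e$, where $\lambda\in\h$, and let $L$ be the centralizer of $\lambda$. The weighted Dynkin diagram of $e$ labels the simple roots of $L$ by $0$, $1$ and $2$. The roots labeled $0$ define a flag variety. For each root labeled $1$ we attach a projective line at every point of this flag variety and call the result $F$. Let $\oM_{\lambda,e}(Z)$ be the derived moduli stack of maps $F\rightarrow Z$ at level $\lambda$ which take the lines of $F$ to root lines. Let $\cM_{\lambda,e}(Z)$ be the part which is not joined by root lines to the corresponding stack for a smaller orbit. Precise definitions are in Section \ref{sect:moduli}. Our main result (Proposition \ref{prop:JM} and Theorem \ref{thm:main}) is as follows.

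\begin{theorm}
Let $X$ be a Hamiltonian $G$-space, $Z=[X_{impl}/H]$ and $O=G\cdot(\lambda+e)$ any coadjoint orbit.

The stack $\oM_{\lambda,e}(Z)$ is isomorphic to $[(X\times_\g\widetilde{O})/G]$, where $\widetilde{O}$ is the Jacobson--Morozov resolution of the closure of $O$.

The Hamiltonian structure of $X_{impl}$ induces a closed two-form on $\cM_{\lambda,e}(Z)$, and there is an isomorphism of $0$-shifted symplectic stacks
\[\cM_{\lambda,e}(Z)\cong X\red_O G.\]

In particular, Hamiltonian $G$-spaces with isomorphic implosions have isomorphic reductions along every coadjoint orbit.
\end{theorm}

If $O$ is regular, $F$ is a point and $\oM_{\lambda,e}(Z)$ is the $H$-reduction of $X_{impl}$ at $\lambda$. So the two halves of \cite[Theorem 3.8]{Saf} are the cases of the regular nilpotent orbit and of a regular semisimple orbit. At the other extreme, $X\red G$ is a moduli stack of copies of $G/B$ in $[X_{impl}/H]$.

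\subsection*{Inverting implosion}

The Grothendieck--Springer correspondence is not invertible (see \cite[Proposition 3.12]{Saf}). In fact $X_{impl}$ determines neither $X$ nor $[X/G]$ (Example \ref{ex:notinjective}). We show in Theorem \ref{thm:contraction} that it does determine $[X/G]$ after one finite base change.

\begin{theorm}
The morphism $[X_{impl}/H]\rightarrow [X/G]\times_{\h/W}\h$ is initial among morphisms to quotient stacks which are constant on root lines.
\end{theorm}

The same information can be recovered from any partial implosion. Both theorems hold for quasi-Hamiltonian spaces if the derived group of $G$ is simply connected, and the first one fails for $PGL_2$. For general $G$, and for semistable bundles of degree zero on an elliptic curve, the construction gives an explicit finite \'{e}tale cover of the reduction (Theorem \ref{thm:general}).

Several ingredients are classical. Lines attached to simple roots in Springer fibers go back to Tits and Steinberg \cite{St2}. The cohomology of $\b$ on Schubert varieties, of which Lemma \ref{lm:cohomology} is a variant, was studied by Kannan \cite{Ka}. The induction on weights in Proposition \ref{prop:descent} adapts a technique of Demazure \cite{De}, Broer \cite{Br} and Bezrukavnikov \cite{Be}.

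\subsection*{Structure of the paper}

Section \ref{sect:background} fixes notation and collects some lemmas on forms and descent. In Section \ref{sect:lines} we define root lines and identify them in an implosion. Section \ref{sect:reduction} contains the proof of the first theorem and Section \ref{sect:contraction} that of the second. Partial, group-valued and elliptic implosions are treated in Section \ref{sect:generalizations}.

\section{Hamiltonian reduction and implosion}
\label{sect:background}

We work over an algebraically closed field $k$ of characteristic zero. Schemes, stacks, fiber products and pushforwards are derived. Apart from test schemes, all schemes and Artin stacks are locally almost of finite presentation.

We fix a connected reductive group $G$, a Borel subgroup $B=HN$ and a non-degenerate invariant form $(-,-)$ which identifies $\g$ with $\g^*$. The roots of $\n$ are positive. On a stack equipped with a $B$-bundle, $\underline{V}$ is the vector bundle associated with a $B$-module $V$ and $\cO(\chi)$ is the line bundle associated with a character $\chi$ of $H$.

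\subsection{Differential forms}

For a stack $T$ we denote by $\rH^n_p(T)$ the $n$-th cohomology of the part of weight at least $p$ of the de Rham algebra $\DR(T)$ with the differential $\d+\ddr$. Thus $\rH^{p+n}_p(T)$ is the group of closed $p$-forms of degree $n$ up to homotopy \cite{PTVV}. An $H$-bundle on $T$ has a Chern class $c\in\rH^2_1(T)\otimes\h$. The $1$-shifted symplectic form on $[\h/H]=\h\times\B H$ is $(\ddr t,c)$, where $t$ is the projection to $\h$.

\begin{lm}
\label{lm:LH}
Let $P\supset B$ be a parabolic subgroup, $T$ an Artin stack over $\B P$ and $T'=T\times_{\B P}\B B$. Choose homogeneous polynomials $b_1=1,b_2,\dots,b_m$ in $c$, of degrees $d_i$, which give a basis of the Hodge cohomology of $P/B$. Then multiplication by the $b_i$ is an isomorphism
\[\bigoplus_i\rH^{n-2d_i}_{p-d_i}(T)\cong\rH^n_p(T').\]
\end{lm}
\begin{proof}
The weight filtrations are complete, so we may pass to the associated graded complexes. Filter $\Sym(\bL_{T'}[-1])$ by powers of $\bL_T$. By the projection formula it is enough to see that the pushforward of $\Sym(\bL_{T'/T}[-1])$ to $T$ is free on the $b_i$. This holds on fibers by the choice of the $b_i$.
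\end{proof}

\begin{lm}
\label{lm:noforms}
Suppose an affine algebraic group $K$ acts on a smooth variety $F$ with $\rH^0(F,\Omega^2)=0$. Then $\rH^2_2([F/K])=0$.
\end{lm}
\begin{proof}
The cotangent complex of $[F/K]$ has amplitude $[0,1]$, so its exterior powers lie in non-negative degrees. Hence $\rH^2_2([F/K])$ embeds in $\rH^0([F/K],\wedge^2\bL)$, which embeds in $\rH^0(F,\Omega^2)$.
\end{proof}

\subsection{Acyclic morphisms}

We call $p\colon T\rightarrow S$ \emph{acyclic} if, smooth locally on $S$, it is a proper morphism of schemes with $\cO_S\cong p_*\cO_T$. This property is stable under base change. By the projection formula $p^*$ is then fully faithful on quasi-coherent complexes.

\begin{lm}
\label{lm:acyclic}
Let $p\colon T\rightarrow S$ be acyclic.
\begin{enumerate}
\item If $S$ is affine and $T,U$ are schemes, then $\Map(S,U)\rightarrow\Map(T,U)$ is an equivalence onto the maps which send the fiber over each closed point to a point.
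\item A vector bundle on $T$ which is trivial on the fibers over all $k$-points is pulled back from a vector bundle on $S$.
\item For a reductive group $K$, pullback identifies $K$-bundles on $S$ with those $K$-bundles on $T$ whose associated vector bundles are as in (2).
\end{enumerate}
\end{lm}
\begin{proof}
The first statement is clear if $U$ is affine. The map $p$ is closed, so if a fiber is sent to an affine open subset of $U$, then so are the nearby fibers. The resulting local factorizations are unique since $p$ is surjective, so they glue.

Let $\cV$ be as in (2). The complex $p_*\cV$ is almost perfect, and by base change its fibers at $k$-points lie in degree zero. So it is a vector bundle, and $p^*p_*\cV\rightarrow\cV$ is an isomorphism on each fiber. Part (3) follows from (2) by viewing $K$-bundles as tensor functors.
\end{proof}

\subsection{Implosion}

As in \cite{Saf}, a Hamiltonian $G$-space is a smooth symplectic scheme $X$ with a symplectic $G$-action and an equivariant moment map $\mu\colon X\rightarrow\g$. Then $Y=[X/G]\rightarrow[\g/G]$ is Lagrangian \cite{Cal}. The reduction along an orbit $O\subset\g$ is the Lagrangian intersection
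\[X\red_O G=Y\times_{[\g/G]}[O/G].\]
We denote its symplectic form by $\omega_O$. Recall that the form on a Lagrangian intersection is the difference of the two trivializations of the ambient form.

By \cite[Corollary 3.3]{Saf} the stack
\[Z=[X_{impl}/H]=Y\times_{[\g/G]}[\b/B]\]
is a Lagrangian in $[\h/H]$. An \emph{isomorphism of implosions} is an isomorphism of such Lagrangians. We write $t\colon Z\rightarrow\h$ for the moment map. Its fiber $Z_\lambda$ over $\lambda\in\h$ is the $H$-reduction of $X_{impl}$ at $\lambda$ and has a symplectic form $\omega_\lambda$. Since composition of Lagrangian correspondences is associative, $(Z_\lambda,\omega_\lambda)$ is the Lagrangian intersection
\begin{equation}
\label{eq:Zlambda}
Z_\lambda\cong Y\times_{[\g/G]}[(\lambda+\n)/B].
\end{equation}

\subsection{Passing to a Levi subgroup}
\label{sect:levi}

Fix $\lambda\in\h$. Let $L$ be its centralizer and $B_L=B\cap L$. Let $\h^\circ\subset\h$ be the neighborhood of $\lambda$ where no root outside $L$ vanishes, and let $\b^\circ$ and $\b_L^\circ$ be its preimages. An element of $\h^\circ$ acts invertibly on the root spaces outside $\fl$. So the components of an element of $\b^\circ$ along these root spaces can be removed by conjugation in a unique way, one step of the lower central series of $N$ at a time. This gives $[\b^\circ/B]\cong[\b_L^\circ/B_L]$ and hence
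\[Z\times_\h\h^\circ\cong[X_L/L]\times_{[\fl/L]}[\b_L^\circ/B_L],\qquad X_L=X\times_\g\fl.\]

If $e\in\fl$ is nilpotent, the centralizer of $\lambda+e$ in $G$ is $L_e$. So for $O=G\cdot(\lambda+e)$ we have
\[X\red_O G\cong[X_L/L]\times_{[\fl/L]}\B L_e.\]

Therefore, in statements about a neighborhood of $Z_\lambda$ which do not involve forms, we may replace $(G,X,\mu)$ by $(L,X_L,\mu-\lambda)$ and assume $\lambda=0$. Since $X_L$ need not be smooth, we will prove such statements for any derived $G$-scheme $X$ locally of finite presentation with an equivariant map to $\g$.

\section{Root lines}
\label{sect:lines}

\subsection{Definition}

The following definition makes sense for any Artin stack $Z$ locally of finite presentation over $[\h/H]$. By base change we use it over every algebraically closed extension of $k$.

\begin{defn}
\label{defn:rootline}
Let $\alpha$ be a simple root of $(L,B_L)$. A \emph{root line of type $\alpha$} is a morphism $f\colon\bP^1\rightarrow Z_\lambda$ such that
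\begin{enumerate}
\item[(a)] $\deg f^*\cO(\chi)=-\langle\chi,\alpha^\vee\rangle$ for all characters $\chi$ of $H$,
\item[(b)] the map $f^*\colon\rH^1(Z_\lambda,\cO(\alpha))\rightarrow\rH^1(\bP^1,\cO(-2))$ is nonzero,
\item[(c)] $\dim\rH^0(\bP^1,f^*\bT_{Z_\lambda}(-1))=2$.
\end{enumerate}
\end{defn}

\subsection{Root lines in an implosion}

Suppose now that $Z$ is an implosion and $\lambda=0$. For a simple root $\alpha$ let $P_\alpha\supset B$ be the minimal parabolic subgroup, $U_\alpha$ its unipotent radical and $\ell_\alpha=P_\alpha/B\cong\bP^1$. We call $P_\alpha\rightarrow\ell_\alpha$ the \emph{tautological} $B$-bundle. The kernel of the action of $P_\alpha$ on $\ell_\alpha$ is $R_\alpha=\ker(\alpha)U_\alpha$, and $P_\alpha/R_\alpha\cong PGL_2$.

Put $\fk_\alpha=\b/\fr_\alpha$. It defines an extension
\begin{equation}
\label{eq:kappa}
0\rightarrow\cO(\alpha)\rightarrow\underline{\fk}_\alpha\rightarrow\cO\rightarrow 0
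\end{equation}
with class $\kappa_\alpha\in\rH^1(\B B,\cO(\alpha))$. On $\ell_\alpha$ the bundle $\underline{\fk}_\alpha$ is the kernel of $\rH^0(\T_{\ell_\alpha})\otimes\cO\rightarrow\T_{\ell_\alpha}$, so it is $\cO(-1)^{\oplus2}$. In particular, $\kappa_\alpha$ is nonzero on $\ell_\alpha$.

The projection $\n\rightarrow\n/\u_\alpha$ gives a section of $\cO(\alpha)$ on $Z_0$. Its zero locus $D_\alpha$ is the total space of a $\bP^1$-bundle
\[D_\alpha=Y\times_{[\g/G]}[\u_\alpha/B]\longrightarrow\overline{D}_\alpha=Y\times_{[\g/G]}[\u_\alpha/P_\alpha]\]
whose relative canonical bundle is $\cO(\alpha)$. This fibration is defined in terms of $X$, but its fibers depend only on $Z$.

\begin{prop}
\label{prop:lines}
A morphism $f\colon\bP^1\rightarrow Z_0$ is a root line of type $\alpha$ iff it is a parametrized fiber of $D_\alpha\rightarrow\overline{D}_\alpha$.
\end{prop}
\begin{proof}
Fibers satisfy (a), so we assume (a) throughout. Since $f^*\cO(\alpha)=\cO(-2)$ has no sections, $f$ lifts to $D_\alpha$.

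Consider the ruled surface $q\colon S=\bP^1\times_{\overline{D}_\alpha}D_\alpha\rightarrow\bP^1$. The map $f$ is a section of $q$ followed by $S\rightarrow Z_0$. As $q_*\cO(\alpha)\cong\cO[-1]$, the space $\rH^1(S,\cO(\alpha))$ is one-dimensional. It is spanned by $\kappa_\alpha$, which is nonzero on the fibers of $q$. So the pullback under $f$ of any class in $\rH^1(Z_0,\cO(\alpha))$ is a multiple of $f^*\kappa_\alpha$, and (b) is equivalent to $f^*\kappa_\alpha\neq0$. In particular, fibers satisfy (b), and from now on we assume (b) as well.

A bundle with structure group $B/R_\alpha\cong\bG_m\ltimes\bG_a$ is determined by the extension \eqref{eq:kappa}. Hence the $B/R_\alpha$-bundle defined by $f$ is tautological and the induced $PGL_2$-bundle is trivial. So the $P_\alpha$-bundle reduces to $R_\alpha$. Bundles on $\bP^1$ with group $\ker(\alpha)$ are classified by cocharacters of $\ker(\alpha)$. By (a) ours pairs to zero with all characters of $P_\alpha$, so it is zero. Finally, $U_\alpha$-bundles are trivial because $\rH^1(\bP^1,\cO)=0$. Thus the $P_\alpha$-bundle is trivial.

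It follows that the projection of $f$ to $[\u_\alpha/P_\alpha]$ is constant with some value $x\in\u_\alpha$. So $f$ is given by an isomorphism $\bP^1\cong\ell_\alpha$ and a morphism
\[g\colon\bP^1\rightarrow X_x=X\times_\g\{x\}.\]
It remains to show that (c) holds iff $g$ is constant.

The complex $f^*\bT_{[\n/B]}$ is an iterated extension of $\T_{\bP^1}$, of the pullback of $\bT_{[\u_\alpha/P_\alpha]}$ and of $\cO(-2)$. After twisting by $\cO(-1)$ the second term has no cohomology and the third has only $\rH^1$. So $f^*\bT_{[\n/B]}(-1)$ has no cohomology in negative degrees and its $\rH^0$ is $\rH^0(\T_{\bP^1}(-1))\cong k^2$. We obtain an exact sequence
\[0\rightarrow\rH^0(g^*\bT_{X_x}(-1))\rightarrow\rH^0(f^*\bT_{Z_0}(-1))\rightarrow\rH^0(\T_{\bP^1}(-1))\rightarrow0,\]
where the last map is split by the differential of $f$. If $g$ is constant, the first term vanishes. Suppose $g$ is not constant. As $X_x$ is a scheme, $g^*\bT_{X_x}$ lies in non-negative degrees, and the differential of $g$ is a nonzero map from $\T_{\bP^1}$ to its zeroth cohomology sheaf. Since $\T_{\bP^1}(-1)$ is globally generated, the first term is nonzero.
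\end{proof}

Concretely, root lines are given by a point $y\in X$ and a curve $g\ell_\alpha\subset G/B$ with $\mu(y)\in\Ad_g\u_\alpha$. We call such curves the \emph{lines} of the Springer fiber of $\mu(y)$. Let us say that two geometric points of $Z_\lambda$ are \emph{linked} if they are equivalent under the relation generated by isomorphism and by lying on a common root line.

\begin{lm}
\label{lm:linked}
Any two points of a Springer fiber are joined by a chain of lines. Consequently, two points of $Z_0$ are linked iff their images in $Y$ are isomorphic.
\end{lm}
\begin{proof}
We recall the standard argument. After conjugation the two points are $B$ and $wB$, and the nilpotent element $x$ lies in $\n\cap\Ad_w\n$. Choose a reduced expression $w=s_{\alpha_1}\cdots s_{\alpha_m}$ with initial segments $w_i$. The inversion sets of the $w_i^{-1}$ increase with $i$, so $x\in\Ad_{w_i}\n$ for all $i$. Hence $x\in\Ad_{w_{i-1}}\u_{\alpha_i}$, and $w_{i-1}\ell_{\alpha_i}$ is a line joining $w_{i-1}B$ to $w_iB$. The second claim follows from Proposition \ref{prop:lines}.
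\end{proof}

\section{Reduction along an arbitrary orbit}
\label{sect:reduction}

\subsection{The variety attached to a nilpotent orbit}
\label{sect:F}

Let $e\in\g$ be nilpotent. An $\mathfrak{sl}_2$-triple gives a grading $\g=\bigoplus\g_i$ with $e\in\g_2$; for $e=0$ we take the trivial grading. After conjugating $e$ we may assume that $\h\subset\g_0$ and that every simple root has degree $0$, $1$ or $2$. Let $\Delta_i$ be the set of simple roots of degree $i$ and put $\Delta'=\Delta_0\cup\Delta_1$. Let $P=G_0U$ be the parabolic subgroup with Lie algebra $\g_{\geq0}$. We use the following standard facts \cite{CM}, \cite{Ja}:
\begin{equation}
\label{eq:JM}
G\cdot\g_{\geq2}=\overline{G\cdot e},\qquad\g_{\geq2}\cap G\cdot e=P\cdot e,\qquad G_e\subset P.
\end{equation}
The map $G\times^P\g_{\geq2}\rightarrow\overline{G\cdot e}$ is the Jacobson--Morozov resolution.

Let $\Lambda\subset G/B$ be the reduced union of the base point and the curves $\ell_\gamma$ for $\gamma\in\Delta_1$. Define
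\[F=P\times^B\Lambda,\qquad F_0=P/B,\qquad F_\alpha=P\times^B\ell_\alpha\quad(\alpha\in\Delta').\]
Each $F_\alpha$ is a $\bP^1$-bundle over $F_0$ with a section. The curves $\ell_\gamma$ have independent tangent directions at the base point, so $F$ is obtained by gluing the $F_\gamma$, $\gamma\in\Delta_1$, along $F_0$. For $\alpha\in\Delta_0$ the action map sends $F_\alpha$ to $F_0\subset F$. For any $\alpha\in\Delta'$ we call the images in $F$ of the fibers of $F_\alpha\rightarrow F_0$ the \emph{lines of type $\alpha$}. Any two points of $F$ are joined by a chain of lines.

The action map $\iota\colon F\rightarrow G/B$ is $P$-equivariant and equips $F$ with a $B$-bundle, which we again call tautological. Put
\[A=\bigcap_{\alpha\in\Delta'}\ker(\alpha)\subset H,\qquad R=A\exp(\g_{\geq2}).\]
The roots of degrees $0$ and $1$ lie in the span of $\Delta'$, so $A$ is central in $P/\exp(\g_{\geq2})$ and $R$ is normal in $P$. It is contained in $B$ and in $R_\alpha$ for $\alpha\in\Delta'$. So the action of $P$ on $F$, $F_0$ and $F_\alpha$ factors through $\oP=P/R$.

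\begin{example}
For regular $e$ we have $\Delta'=\varnothing$, so $F$ is a point and $\oP$ is trivial. For $e=0$ we get $F=G/B$ with the action of the adjoint group. For the minimal orbit of $SL_3$ both labels are $1$, so $F$ consists of two lines meeting at a point.
\end{example}

\begin{lm}
\label{lm:cohomology}
We have $\RG(F,\cO)=k$, and the natural map $\fr\rightarrow\RG(F,\underline{\b})$ is an isomorphism.
\end{lm}
\begin{proof}
For a vector bundle $\cV$ the complex $\RG(F,\cV)$ is the fiber product of the complexes $\RG(F_\gamma,\cV)$, $\gamma\in\Delta_1$, over $\RG(F_0,\cV)$. This gives the first claim. On $\ell_\gamma$ the bundle $\underline{\fr}_\gamma$ is trivial and $\underline{\fk}_\gamma$ has no cohomology. Hence $\RG(F_\gamma,\underline{\b})=\RG(F_0,\underline{\fr}_\gamma)$, and we get a fiber sequence
\[\RG(F,\underline{\b})\rightarrow\RG(F_0,\underline{\b})\rightarrow\bigoplus_{\gamma\in\Delta_1}\RG(F_0,\underline{\fk}_\gamma).\]

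Let $\z$ be the center of $\g_0$. The bundle $\underline{\b}$ on $F_0$ is the kernel of $\p\otimes\cO\rightarrow\T_{F_0}$, and $\RG(F_0,\T_{F_0})=\g_0/\z$ by Bott's theorem \cite{Bo}. So the middle term is $\z\oplus\g_{\geq1}$. A root $\gamma\in\Delta_1$ is antidominant for $G_0$, so $\RG(F_0,\cO(\gamma))$ is the simple $G_0$-module $V_\gamma$ of lowest weight $\gamma$. By \eqref{eq:kappa} the complex $\RG(F_0,\underline{\fk}_\gamma)$ is an extension of $k$ by $V_\gamma$ in cohomological degree zero.

The second map of the fiber sequence is $P$-equivariant, so it respects the grading. In degree $0$ it is the map $\z\rightarrow k^{\Delta_1}$ given by the roots in $\Delta_1$. This is surjective with kernel $\Lie(A)$. In degrees at least $2$ the target is zero. In degree $1$ we get a map
\begin{equation}
\label{eq:g1}
\g_1\rightarrow\bigoplus_{\gamma\in\Delta_1}V_\gamma.
\end{equation}
Evaluation at the base point shows that each component is nonzero. The $V_\gamma$ are simple and pairwise non-isomorphic, so the map is surjective. Since $\n$ is generated by simple root vectors, the $G_0$-module $\g_1$ is generated by the root vectors for $\Delta_1$, which are lowest weight vectors. So $\dim\g_1\leq\sum\dim V_\gamma$ and \eqref{eq:g1} is an isomorphism. Thus the fiber is $\Lie(A)\oplus\g_{\geq2}=\fr$.
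\end{proof}

\subsection{Bundles}

Since $F$ is projective, $\Bun_B(F)=\Map(F,\B B)$ is an Artin stack locally of finite presentation (see \cite{HLP}). The group $R$ acts on the tautological bundle, so we have a morphism $\B R\rightarrow\Bun_B(F)$.

\begin{lm}
\label{lm:bundles}
The morphism $\B R\rightarrow\Bun_B(F)$ is an open immersion. Its image consists of the bundles whose restriction to each line of type $\alpha$, for each $\alpha\in\Delta'$, is isomorphic to the tautological bundle of $\ell_\alpha$.
\end{lm}
\begin{proof}
On tangent complexes the morphism is $\fr[1]\rightarrow\RG(F,\underline{\b})[1]$, so it is \'{e}tale by Lemma \ref{lm:cohomology}. Maps $F\rightarrow G$ are constant, so the automorphism group $R'$ of the tautological bundle is the pointwise stabilizer of $\iota(F)$ in $G$. We have $R\subset R'\subset AN$ and $\Lie(R')=\fr$. Subgroups of $N$ are connected, so $R'=R$. This proves the first claim.

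Let $\beta$ be a $B$-bundle which is tautological on all lines. We first consider it on $F_0=G_0/B_0$, where $B_0=B/U=HN_0$. Its $H$-bundle is tautological since line bundles on $F_0$ are determined by their degrees on lines. Let $\rho$ be the half-sum of positive roots of $G_0$ and $\delta$ a positive root of $G_0$. If $\delta$ is not simple, then $\rho-\delta$ is shorter than $\rho$ and hence singular, so $\RG(F_0,\cO(\delta))=0$. If $\delta$ is simple, then $\RG(F_0,\cO(\delta))=k[-1]$. Using the lower central series of $N_0$ we see that a $B_0$-bundle lifting the tautological $H$-bundle is determined by the classes
\[\kappa_\alpha\in\rH^1(F_0,\cO(\alpha))=k,\qquad\alpha\in\Delta_0.\]
For $\beta$ they are nonzero because they are nonzero on lines. The torus $H$ acts transitively on such collections, so the $B_0$-bundle of $\beta$ is tautological. The induced $G_0$-bundle is then trivial, and so is the induced $P$-bundle since $\rH^1(F_0,\cO)=0$. As $P/B=G_0/B_0$, we conclude that $\beta$ is tautological on $F_0$.

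The $G$-bundle induced from $\beta$ is trivial on the fibers of $F_\gamma\rightarrow F_0$. By Lemma \ref{lm:acyclic} its trivialization on $F_0$ extends to each $F_\gamma$ and therefore to $F$. So $\beta$ is given by a map $j\colon F\rightarrow G/B$ which agrees with $\iota$ on $F_0$. By considering degrees, $j$ maps each line of type $\gamma$ isomorphically onto a fiber of $G/B\rightarrow G/P_\gamma$. This is the same fiber as for $\iota$ since the two maps agree at a point of the line.

Hence $j=\iota\circ\phi$, where $\phi$ is a collection of automorphisms of the $\bP^1$-bundles $F_\gamma\rightarrow F_0$ fixing the section. Such an automorphism acts on the normal bundle of the section by a scalar, and those with scalar $1$ form the group $\rH^0(F_0,\cO(\gamma))=V_\gamma$. The center of $G_0$ realizes all collections of scalars, and $U$ realizes all of $\bigoplus V_\gamma$ by \eqref{eq:g1}. So $\phi$ is the action of an element of $P$ and $\beta$ is tautological.
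\end{proof}

\subsection{The moduli stack}
\label{sect:moduli}

Let $O=G\cdot(\lambda+e)$, where $\lambda\in\h$ and $e\in\fl$ is nilpotent. Every orbit has this form. We apply Section \ref{sect:F} to $(L,B_L,e)$ and keep the notation $\Delta'$, $P$, $\oP$ and $F$. Let $\h'\subset\h$ be the span of the coroots of $\Delta'$.

Let $Z$ be a stack over $[\h/H]$ as in Definition \ref{defn:rootline}. For a $\oP$-bundle $\tau$ on $S$ we write $F_\tau\rightarrow S$ for the associated bundle with fiber $F$. It is acyclic by Lemma \ref{lm:cohomology}. So for any $f\colon F_\tau\rightarrow Z$ the map $t\circ f$ descends to a map $t_f\colon S\rightarrow\h$.

\begin{defn}
An $S$-point of $\oM_{\lambda,e}(Z)$ consists of
\begin{itemize}
\item a $\oP$-bundle $\tau$ on $S$ and a morphism $f\colon F_\tau\rightarrow Z$,
\item a homotopy between $t_f$ and $\lambda$ as maps $S\rightarrow\h/\h'$.
\end{itemize}
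At each geometric point of $S$ we require that $t_f=\lambda$ and that $f$ restricts to a root line of type $\alpha$ on every line of type $\alpha$.

The substack $\cM_{\lambda,e}(Z)$ is given by one more condition on geometric points: no point in the image of $f$ is linked to a point in the image of a member of $\oM_{\lambda,e'}(Z)$, for any nilpotent $e'\in\fl$ with $\dim L\cdot e'<\dim L\cdot e$.
\end{defn}

\begin{prop}
\label{prop:JM}
For $Z=[X_{impl}/H]$ we have
\[\oM_{\lambda,e}(Z)\cong Y\times_{[\g/G]}[(\lambda+\fl_{\geq2})/P],\qquad\cM_{\lambda,e}(Z)\cong X\red_O G.\]
\end{prop}

The first stack is $[(X\times_\g\widetilde{O})/G]$ for $\widetilde{O}=G\times^P(\lambda+\fl_{\geq2})$.

\begin{proof}
By Section \ref{sect:levi} we may assume $\lambda=0$ and $L=G$.

Consider first the case $X=\g$, so that $Z=[\b/B]$. The subspace $\fr$ lies in every Borel subalgebra parametrized by $\iota(F)$. This gives a morphism $[(\fr\times F)/P]\rightarrow[\b/B]$ over $[\g/G]$, that is, a morphism from $[\fr/P]$ to the stack of pairs $(\tau,f)$. Its base change along $\pt\rightarrow\B\oP$ is the top arrow of the square
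\begin{equation}
\label{eq:square}
\vcenter{\xymatrix{
[\fr/R] \ar[r] \ar[d] & \Map(F,[\b/B]) \ar[d] \\
\B R \ar[r] & \Bun_B(F).
}}
\end{equation}
The square is Cartesian by Lemma \ref{lm:cohomology}. So by Lemma \ref{lm:bundles} the stack $[\fr/P]$ is the open substack of those pairs $(\tau,f)$ whose $B$-bundle is tautological on all lines.

On this substack $t_f$ is the projection $\fr\rightarrow\Lie(A)$. Since $\Lie(A)\rightarrow\h/\h'$ is an isomorphism, the derived fiber over $0\in\h/\h'$ is $[\g_{\geq2}/P]$. The subspace $\g_{\geq2}$ is $P$-stable and lies in $\u_\alpha$ for $\alpha\in\Delta'$. So Proposition \ref{prop:lines} shows that all its points satisfy the condition on root lines. It also shows that this condition forces the bundle to be tautological on lines. Thus $\oM_{0,e}([\b/B])\cong[\g_{\geq2}/P]$.

Now let $X$ be arbitrary. By Proposition \ref{prop:lines}, composition with $Z\rightarrow[\b/B]$ defines a morphism $\oM_{0,e}(Z)\rightarrow[\g_{\geq2}/P]$. Fix an $S$-point of the target and put $Y_S=Y\times_{[\g/G]}S$. Working \'{e}tale locally, we may assume that $F_\tau$ and $Y_S$ are schemes. The composite $F_\tau\rightarrow[\b/B]\rightarrow[\g/G]$ factors through $S$, so a lift of $F_\tau\rightarrow[\b/B]$ to $Z$ is the same as an $S$-morphism $F_\tau\rightarrow Y_S$. By Proposition \ref{prop:lines} the lift belongs to $\oM_{0,e}(Z)$ iff this morphism is constant on all lines, that is, on all geometric fibers. By Lemma \ref{lm:acyclic} such morphisms are the same as sections of $Y_S\rightarrow S$. This proves the first isomorphism.

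A geometric point of $\oM_{0,e}(Z)$ is now given by $y\in X$ with $\mu(y)\in\g_{\geq2}$, and its image in $Z_0$ lies over $y\in Y$. By Lemma \ref{lm:linked} and \eqref{eq:JM} it is linked to a member of $\oM_{0,e'}(Z)$ iff $\mu(y)\in\overline{G\cdot e'}$. So it belongs to $\cM_{0,e}(Z)$ iff $\mu(y)$ lies in the open subset $\g_{\geq2}\cap O=P\cdot e$. It remains to note that $[P\cdot e/P]=\B G_e=[O/G]$.
\end{proof}

\subsection{Symplectic structure}

Write $\cM=\cM_{\lambda,e}(Z)$. For $i\in\{0\}\cup\Delta'$ let $p\colon\cF_i\rightarrow\cM$ be the bundle with fiber $F_i$ associated with the universal $\oP$-bundle. The map $F_i\rightarrow F$ gives an evaluation morphism $\cF_i\rightarrow Z$.

A \emph{level structure} $\sigma$ is a homotopy between $t_f\colon\cM\rightarrow\h$ and $\lambda$ which lifts the given homotopy in $\h/\h'$. It lifts the evaluation morphisms to $\ev_\sigma\colon\cF_i\rightarrow Z_\lambda$.

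\begin{defn}
Let $Z\rightarrow[\h/H]$ be Lagrangian. A form $\omega\in\rH^2_2(\cM)$ is \emph{induced} if there is a level structure $\sigma$ such that $p^*\omega=\ev_\sigma^*\omega_\lambda$ in $\rH^2_2(\cF_i)$ for all $i\in\{0\}\cup\Delta'$.
\end{defn}

\begin{thm}
\label{thm:main}
Let $X$ be a Hamiltonian $G$-space, $Z=[X_{impl}/H]$ and $O=G\cdot(\lambda+e)$. Then $\cM_{\lambda,e}(Z)$ has a unique induced form, and the isomorphism $\cM_{\lambda,e}(Z)\cong X\red_O G$ takes it to $\omega_O$.
\end{thm}
\begin{proof}
Let us show that $\omega_O$ is induced. The inclusion $\fl_{\geq2}\subset\n$ gives a level structure $\sigma_0$. We have $\cF_i=Y\times_{[\g/G]}[F_i/L_e]$, and the morphisms $p$ and $\ev_{\sigma_0}$ are obtained by base change from the square
\[
\xymatrix{
[F_i/L_e] \ar[r] \ar[d] & [(\lambda+\n)/B] \ar[d] \\
[O/G] \ar[r] & [\g/G].
}
\]
By \eqref{eq:Zlambda} the contributions of the Lagrangian structure of $Y$ to $\ev_{\sigma_0}^*\omega_\lambda$ and to $p^*\omega_O$ agree. So the difference of these forms is the pullback of the difference of the two isotropic structures on $[F_i/L_e]\rightarrow[\g/G]$. The latter is an element of $\rH^2_2([F_i/L_e])$. The variety $F_i$ is smooth, projective and rational, so this group vanishes by Lemma \ref{lm:noforms}.

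Now suppose $\omega$ is induced by means of a level structure $\sigma$. Then $\sigma$ and $\sigma_0$ differ by a loop in $\Map(\cM,\h)$ which is trivial in $\Map(\cM,\h/\h')$. Pulling back $\ddr t$ along it gives a loop of closed one-forms, that is, a class
\[\eta\in\rH^0_1(\cM)\otimes\h'.\]
The form $\ev_\sigma^*\omega_\lambda$ is obtained by comparing two trivializations of $(\ddr t,c)$ along the path $\sigma$. Changing the path by a loop adds the pullback of $(\ddr t,c)$ along that loop. Our loop is constant in the direction of $\B H$. Therefore, after a choice of sign for $\eta$,
\begin{equation}
\label{eq:difference}
p^*(\omega-\omega_O)=(p^*\eta,c)\quad\text{in }\rH^2_2(\cF_i).
\end{equation}

For $\alpha\in\Delta'$ the stack $\cF_\alpha=\cF_0\times_{\B P_\alpha}\B B_L$ is a $\bP^1$-bundle over $\cF_0$, where $P_\alpha$ is the minimal parabolic of $L$. On $\cF_\alpha$ write
\[c=c'+\tfrac12\alpha(c)\alpha^\vee.\]
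The class $c'$ is a combination of Chern classes of characters of $P_\alpha$, so it is pulled back from $\cF_0$. By Lemma \ref{lm:LH} we may compare the coefficients of $\alpha(c)$ in \eqref{eq:difference}. This gives $(p^*\eta,\alpha^\vee)=0$ on $\cF_0$.

The coroots of $\Delta'$ span $\h'$. The pairing is non-degenerate on $\h'$, since this is a Cartan subalgebra of the derived algebra of a Levi subalgebra. So $p^*\eta=0$ on $\cF_0$, and \eqref{eq:difference} gives $p^*(\omega-\omega_O)=0$ on $\cF_0=\cM\times_{\B P}\B B_L$. By Lemma \ref{lm:LH} we conclude that $\omega=\omega_O$.
\end{proof}

Both $\cM_{\lambda,e}(Z)$ and the notion of an induced form are defined in terms of the Lagrangian $Z\rightarrow[\h/H]$ alone. We get the following statement.

\begin{cor}
\label{cor:main}
Let $X$ and $X'$ be Hamiltonian $G$-spaces. An isomorphism $X_{impl}\cong X'_{impl}$ induces an isomorphism of $0$-shifted symplectic stacks $X\red_O G\cong X'\red_O G$ for every coadjoint orbit $O$.
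\end{cor}

\begin{remark}
One cannot reach the non-regular orbits by changing the correspondence and taking ordinary $H$-reductions. Suppose $C$ is an Artin stack locally of finite presentation over $\h$ whose fibers over regular elements are $\B H$ and whose fiber over some $\lambda$ is $[O/G]$. Near that fiber $C\rightarrow\h$ is smooth of relative dimension $\dim O-\dim G$, and in particular open. Hence $\dim O=\dim G-\dim H$.
\end{remark}

\section{Contraction of root lines}
\label{sect:contraction}

\subsection{Bundles on Springer fibers}

Let $\widetilde{\cN}=G\times^B\n\rightarrow\cN$ be the Springer resolution. It is acyclic since $\cN$ is normal with rational singularities \cite{Ko}, \cite{He}. So for $e\in\cN$ the derived fiber $\Phi=\{e\}\times_\cN\widetilde{\cN}$ satisfies $\RG(\Phi,\cO)=k$.

\begin{prop}
\label{prop:descent}
A vector bundle $\cV$ on $\Phi$ which is trivial on all lines is trivial.
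\end{prop}
\begin{proof}
Let $\cC$ be the cone of $\RG(\Phi,\cV)\otimes\cO\rightarrow\cV$. We have to show that $\cC=0$. Put
\[\Gamma(\chi)=\RG(\Phi,\cC\otimes\cO(\chi)).\]
These complexes are bounded above and $\Gamma(0)=0$. The scheme $\Phi$ is affine over $G/B$, and the line bundles $\cO(\chi)$ generate the derived category of $G/B$. So it is enough to prove that $\Gamma(\chi)=0$ for all $\chi$. We use induction on the length of $\chi$ for a $W$-invariant Euclidean norm.

Suppose $\alpha$ is a simple root with $n=\langle\chi,\alpha^\vee\rangle>0$. We claim that $\Gamma(\chi)\cong\Gamma(s_\alpha\chi)$. The scheme $\Phi_\alpha=\{e\}\times_\cN(G\times^B\u_\alpha)$ is the zero locus of a section of $\cO(\alpha)$ on $\Phi$. So for $\Gamma_\alpha(\nu)=\RG(\Phi_\alpha,\cC\otimes\cO(\nu))$ we have fiber sequences
\begin{equation}
\label{eq:koszul}
\Gamma(\nu-\alpha)\rightarrow\Gamma(\nu)\rightarrow\Gamma_\alpha(\nu).
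\end{equation}
Moreover, there is a $\bP^1$-bundle $q\colon\Phi_\alpha\rightarrow\{e\}\times_\cN(G\times^{P_\alpha}\u_\alpha)$ whose fibers are lines. By Lemma \ref{lm:acyclic} the restriction of $\cV$ to $\Phi_\alpha$ is a pullback under $q$. Since $q^*$ is fully faithful, so is the restriction of $\cC$. By the projection formula $\Gamma_\alpha(\nu)$ depends only on $q_*\cO(\nu)$.

If $n=1$, then $q_*\cO(\chi)=0$ and the claim follows from \eqref{eq:koszul}. If $n\geq2$, put $\chi'=s_\alpha\chi+\alpha$. The Borel--Weil--Bott theorem for $P_\alpha$ gives $q_*\cO(\chi)\cong q_*\cO(\chi')[-1]$. The characters $\chi-\alpha$ and $\chi'$ are shorter than $\chi$, so $\Gamma$ vanishes on them. Using \eqref{eq:koszul} twice we get
\[\Gamma(\chi)\cong\Gamma_\alpha(\chi)\cong\Gamma_\alpha(\chi')[-1]\cong\Gamma(s_\alpha\chi).\]

The claim applies to each element of $W\chi$, so all the complexes $\Gamma(w\chi)$ are isomorphic. Let $V$ be the simple $G$-module with extreme weights $W\chi$. The trivial bundle $V\otimes\cO$ is filtered by the line bundles of the weights of $V$, and the weights outside $W\chi$ are shorter than $\chi$. Hence $0=V\otimes\Gamma(0)$ is an iterated extension of $|W\chi|$ copies of $\Gamma(\chi)$. If $\Gamma(\chi)$ had top nonzero cohomology in degree $d$, then $\rH^d$ of this extension would surject onto $\rH^d(\Gamma(\chi))$. So $\Gamma(\chi)=0$.
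\end{proof}

\subsection{The universal property}

The morphism $G\times^B\b\rightarrow\g\times_{\h/W}\h$ is proper, and its source and target are flat over $\h$. The fibers of $\g\rightarrow\h/W$ are reduced \cite{Ko}, so over $\lambda\in\h$ this morphism is
\begin{equation}
\label{eq:fiberwise}
G\times^L\widetilde{\cN}_L\rightarrow G\times^L(\lambda+\cN_L).
\end{equation}
Since \eqref{eq:fiberwise} is acyclic for all $\lambda$, the morphism itself is acyclic. So is its base change
\[\pi\colon Z\rightarrow Y\times_{\h/W}\h.\]

By a \emph{quotient stack} we mean the quotient of a scheme by a reductive group. The target of $\pi$ is a quotient stack.

\begin{thm}
\label{thm:contraction}
Let $X$ be a Hamiltonian $G$-space and $T$ a quotient stack. Composition with $\pi$ identifies $\Map(Y\times_{\h/W}\h,T)$ with the space of morphisms $Z\rightarrow T$ whose restriction to every root line is isomorphic to a constant map.

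In particular, $X_{impl}$ determines the stack $[X/G]\times_{\h/W}\h$ together with its map to $\h$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:lines} the morphism $\pi$ is constant on root lines. Conversely, let $T=[U/K]$ and let $Z\rightarrow T$ be constant on root lines. By \eqref{eq:fiberwise} the fibers of $\pi$ over $k$-points are derived Springer fibers of Levi subgroups, and their lines map to root lines. So by Proposition \ref{prop:descent} and Lemma \ref{lm:acyclic}(3) the $K$-bundle on $Z$ descends uniquely along $\pi$.

Choose a smooth affine chart $S$ of $Y\times_{\h/W}\h$ on which the descended bundle and the $G$-bundle $X\rightarrow Y$ are trivial. Over $S$ the remaining datum is a morphism of schemes $\pi^{-1}(S)\rightarrow U$. It is constant on lines because maps $\bP^1\rightarrow K$ are constant. By Lemma \ref{lm:linked} it sends each closed fiber to a point. By Lemma \ref{lm:acyclic}(1) it factors through $S$, uniquely up to a contractible choice, so these factorizations glue.
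\end{proof}

The base change to $\h$ cannot be removed.

\begin{example}
\label{ex:notinjective}
Suppose $W\neq1$. Let $X_0=G\times\g^{rs}\subset\T^*G$ be the locus where the moment map is regular semisimple. Its \'{e}tale covers $X=X_0\times_{\h/W}\h$ and $X'=X_0\times W$ are Hamiltonian $G$-spaces. The Galois cover $\h^{reg}\rightarrow\h^{reg}/W$ becomes trivial over $\h^{reg}$, so both implosions are isomorphic to $(X_0)_{impl}\times W$. But $X\cong G\times G/H\times\h^{reg}$ is connected and $X'$ is not. So $[X/G]$ and $[X'/G]$ are not isomorphic.
\end{example}

\section{Some generalizations}
\label{sect:generalizations}

\subsection{Partial implosion}

Let $Q\supset B$ be a parabolic subgroup with Levi factor $M$. The partial implosion of \cite{Saf} is the Lagrangian $Y\times_{[\g/G]}[\q/Q]\rightarrow[\m/M]$. We have
\[[\b/B]\cong[\q/Q]\times_{[\m/M]}[\b_M/B_M].\]
The Lagrangian structures on the two sides agree, as both come from the equality of the pullbacks of the Liouville forms. So $X_{impl}$ is the $M$-implosion of the partial implosion. Therefore each partial implosion also determines all the reductions $X\red_O G$ and the stack $[X/G]\times_{\h/W}\h$.

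\subsection{Group-valued and elliptic implosion}

Let $\Sigma$ be either the Betti circle $S^1_\B$ or an elliptic curve $E$ with a nonzero one-form, and put $\bX(K)=\Map(\Sigma,\B K)$. This is the adjoint quotient $\left[\frac{K}{K}\right]$ or $\Bun_K(E)$. The correspondence $\bX(G)\leftarrow\bX(B)\rightarrow\bX(H)$ is Lagrangian by \cite[Corollary 3.6]{Saf}.

Let $Y\rightarrow\bX(G)$ be a Lagrangian whose pullback to some smooth atlas is a scheme, for instance the quotient of a quasi-Hamiltonian space. Its implosion is $Z=Y\times_{\bX(G)}\bX(B)$. The neutral component of $\bX(H)$ is $\bh\times\B H$, where $\bh$ is $H$ or the abelian variety of $H$-bundles of degree zero.

Given $\lambda\in\bh$, let $L$ be generated by $H$ and the root subgroups of the roots trivial on $\lambda$. Then $\lambda$ is induced from the center of $L$, so it acts by translation on $\bX(L)$ and $\bX(B_L)$. A nonzero class in $\rH^1(\Sigma,\cO)$ gives a map $\Sigma\rightarrow\B\bG_a$ which is an isomorphism on $\RG(-,\cO)$. It induces a morphism $\exp\colon[\cN_L/L]\rightarrow\bX(L)$. By induction on a central series it also gives isomorphisms $[\Lie(V)/V]\cong\bX(V)$ for unipotent groups $V$.

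For $e\in\cN_L$ put $x=\lambda\exp(e)\in\bX(G)$. By Jordan decomposition these points exhaust the conjugacy classes of $G$, respectively the semistable $G$-bundles of degree zero \cite{FGL}. Both $L_e$ and $\Aut(x)$ have Lie algebra $\rH^0(\Sigma,\ad\,x)=\fl_e$, so $\B L_e\rightarrow\B\Aut(x)$ is finite \'{e}tale. The morphism $\B\Aut(x)\rightarrow\bX(G)$ has a unique isotropic structure for degree reasons, and it is Lagrangian by duality on $\Sigma$.

Let $H'\subset H$ be the subtorus with Lie algebra $\h'$ and let $\overline{\bh}$ be the analogue of $\bh$ for $H/H'$. We define $\cM_{\lambda,e}(Z)$ and induced forms as before, with $\bh\rightarrow\overline{\bh}$ in place of $\h\rightarrow\h/\h'$.

\begin{thm}
\label{thm:general}
The stack $\cM_{\lambda,e}(Z)$ has a unique induced form, and with this form it is isomorphic to the Lagrangian intersection $Y\times_{\bX(G)}\B L_e$.
\end{thm}
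\begin{proof}
The proof of Theorem \ref{thm:main} uses the additive setting in four places.

\emph{Passing to $L$.} Let $N^i$ be the lower central series of $N$. The fibers of $\bX(B_LN^{i+1})\rightarrow\bX(B_LN^i)$ are spaces of sections of affine bundles on $\Sigma$. Their linear parts are sums of line bundles attached to roots outside $L$. Near $\lambda$ these are nontrivial local systems, respectively nontrivial line bundles of degree zero, so they have no cohomology. Hence $\bX(B_L)\rightarrow\bX(B)$ is an isomorphism over a neighborhood of $\lambda$. After a translation we may assume $L=G$ and $\lambda=1$.

\emph{Root lines.} The fiber of $\bX(B)$ over $1\in\bh$ is $[\bX(N)/H]\cong[\n/B]$, and its map to $\bX(G)$ factors through $[\cN/G]$. So Section \ref{sect:lines} applies, with the fibers of $Y\rightarrow\bX(G)$ in place of the schemes $X_x$.

\emph{The square \eqref{eq:square}.} Applying $\Map(\Sigma,-)$ to Lemma \ref{lm:bundles} gives a $\oP$-equivariant open immersion $\bX(R)\rightarrow\Map(F,\bX(B))$. Since $A\rightarrow H/H'$ is an isogeny, the fiber of $\bX(A)$ over $1\in\overline{\bh}$ has $\B A$ as a connected component. This is the only component lying over $1\in\bh$, because an $A$-bundle on $\Sigma$ with trivial induced $H$-bundle is trivial. Its preimage in $\bX(R)$ is $[\g_{\geq2}/R]$. A map $F\rightarrow[\n/B]$ with tautological bundle is given by an element of $\rH^0(F,\underline{\n})=\g_{\geq2}$, so it lies in this preimage. Thus $\oM_{1,e}(\bX(B))\cong[\g_{\geq2}/P]$, and the rest of the proof of Proposition \ref{prop:JM} is unchanged.

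\emph{The form on $\bX(H)$.} Let $\theta$ be the invariant $\h$-valued one-form on $\bh$. The symplectic form on $\bh\times\B H$ is the integral over $\Sigma$ of the square of the Chern class of the universal bundle \cite[Theorem 2.5]{PTVV}. The image of this Chern class in the cohomology of $\RG(\Sigma,\cO)\otimes\DR(\bh\times\B H)$ is $1\otimes c+\xi\otimes\theta$, where $\xi$ generates $\rH^1(\Sigma,\cO)$. So the form is a nonzero multiple of $(\theta,c)$. Modulo $\h'$ the form $\theta$ is pulled back from $\overline{\bh}$. Hence the proof of Theorem \ref{thm:main} applies with $\theta$ in place of $\ddr t$.
\end{proof}

We make no claim about the other $G$-bundles on $E$. In the group case we get the full analogue of our results.

\begin{cor}
Suppose the derived group of $G$ is simply connected. Then the group-valued implosion of a quasi-Hamiltonian $G$-space $X$ determines the reduction of $X$ along every conjugacy class as a $0$-shifted symplectic stack. It also determines $[X/G]\times_{H/W}H$.
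\end{cor}
\begin{proof}
By Steinberg's theorems \cite{St1}, \cite{St2}, centralizers of semisimple elements are connected and $G\rightarrow H/W$ is flat with reduced fibers $G\times^L\lambda\exp(\cN_L)$. The first fact gives $\Aut(x)=L_e$, so Theorem \ref{thm:general} proves the first claim. The second gives the analogue of \eqref{eq:fiberwise}, so the proof of Theorem \ref{thm:contraction} applies.
\end{proof}

Finally, the assumption on $G$ cannot be omitted.

\begin{example}
Let $G=PGL_2$ and let $O\cong G/N_G(H)$ be the conjugacy class of $\mathrm{diag}(1,-1)$. Its double covers $X=G/H$ and $X'=O\sqcup O$ are quasi-Hamiltonian spaces. For $O$ we have $Z\cong\B H$, over which both covers become trivial. So $X$ and $X'$ have isomorphic implosions. The reduction of $X$ along $O$ is connected, while that of $X'$ has two components.
\end{example}

\end{document}
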